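# Stellar moves classify PL bundles with any compact fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mnëv proved that for a compact PL manifold $M$, the category of triangulations of $M$ and abstract subdivisions has classifying space $BPL(M)$. We prove that $BPL(X)$ has a model built from stellar moves for every compact polyhedron $X$. For manifolds we also prove the stellar form of Mnëv's theorem proposed by Anderson and Mnëv. Finally, we show that Mnëv's own categories can have the wrong homotopy type when the fibre is singular.

## 1. Introduction

Polyhedra are compact, complexes and posets are finite, and homeomorphisms are piecewise linear. We write $PL(X)$ for the simplicial group of homeomorphisms of $X$. A poset $P$ has order complex $NP$, polyhedron $|P|$ and opposite $P^*$. A simplicial complex is identified with its poset of nonempty simplices.

An order-preserving map $f:P\to Q$ is an **assembly** if some homeomorphism $|P|\to|Q|$, called a *witness*, maps $|f^{-1}(Q_{\le q})|$ onto $|Q_{\le q}|$ for every $q$. Let $\mathcal A(X)$ be the category of posets with $|P|\cong X$ and assemblies. It has full subcategories
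$$\mathfrak T(X)\subset\mathfrak R(X)\subset\mathcal A(X)$$
of simplicial complexes and of *ball complexes*, which are posets with every $|P_{<p}|$ a PL sphere.

### Previous results

The best previous result I know is Mnëv's theorem [M1, Theorems A and B]: for a compact PL manifold $M$,
$$B\mathfrak T(M)\simeq B\mathfrak R(M)\simeq BPL(M).$$
The fibre must be a manifold, and recognizing a morphism requires recognizing PL balls. The introduction of [M1] proposes two improvements.

1. Following Anderson–Mnëv [AM], use only stellar subdivisions. Mnëv states without proof that a model by "locally stellar" manifolds would follow from the existence of common stellar subdivisions.
2. Extend the theorem to all compact stratified polyhedra.

Adiprasito and Pak [AP] have since proved that common stellar subdivisions exist. This makes the poset of *geometric* triangulations directed under stellar subdivision. It does not by itself determine the homotopy type of a category of *abstract* complexes. Solecki [So] proved an amalgamation theorem for a related class of simplicial maps. To my knowledge, neither proposal has been carried out.

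### New results

Let $K'$ be obtained by starring $K$ at an interior point of a simplex $\sigma$. An *elementary weld* is a simplicial map $K'\to K$ that fixes the old vertices and sends the new vertex to a vertex of $\sigma$. A **weld** is a composite of elementary welds and isomorphisms.

An *ordered complex* is a simplicial complex with an acyclic orientation of its edges. A simplicial map is *monotone* if it weakly preserves the resulting order on each simplex. Let $\mathcal W(X)$ be the category of ordered complexes homeomorphic to $X$ and monotone maps that are welds. The intermediate complexes of a weld need not be ordered.

**Theorem A.** *For every compact polyhedron $X$ there are homotopy equivalences*
$$B\mathcal W(X)\xrightarrow{\ K\mapsto K^*\ }B\mathcal A(X)\xrightarrow{\ \Psi\ }BPL(X).$$

The connectedness of $B\mathcal W(X)$ contains Alexander's theorem [Al] that homeomorphic complexes are related by stellar moves. Theorem A extends this to all homotopy groups.

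A *stellar subdivision* is the result of finitely many starrings. A **stellar assembly** is the carrier map $K'\to K$ of a stellar subdivision, possibly preceded by an isomorphism. Both welds and stellar assemblies can be recognized by a finite search.

**Theorem B.** *Let $X$ be a compact polyhedron. Let $\mathcal D\subset\mathfrak T(X)$ be a nonempty subcategory containing every stellar assembly whose target lies in $\mathcal D$. Then $B\mathcal D\to B\mathfrak R(X)$ is a homotopy equivalence. If $X$ is a PL manifold, possibly with boundary, then $B\mathcal D\simeq BPL(X)$.*

This settles the first proposal with no local condition on the triangulations. One may take stellar assemblies among all triangulations, or just among the stellar subdivisions of one fixed triangulation.

The second proposal fails for Mnëv's categories, so the change of model in Theorem A is needed.

**Theorem C.** *Let $X_n$, $n\ge2$, be $S^n$ with an interval attached by one end. Then*
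$$B\mathfrak T(X_n)\simeq B\mathfrak R(X_n)\simeq BPL(S^{n-1}).$$
*For some $n$ this space is not homotopy equivalent to $BPL(X_n)$.*

### Inputs and credit

We do not use the results of [M1]; they are reproved along the way. We use the following theorem.

**Theorem [AP, Theorem 1.1].** *Any two linear triangulations of a polyhedron in $\mathbb R^d$ have a common stellar subdivision.*

It implies:

**(AP)** *A homeomorphism $h:|K|\to|L|$ is a simplicial isomorphism between some stellar subdivisions of $K$ and $L$.*

Indeed, take subdivisions on which $h:K_1\to L_1$ is an isomorphism. Let $K_2$ be a common stellar subdivision of $K$ and $K_1$, and let $L_3$ be one of $L$ and $hK_2$. Then $h^{-1}L_3$ is a stellar subdivision of $K_2$, hence of $K$.

We also use elementary PL topology [RS], the classification of PL bundles by $BPL(X)$, Quillen's Theorem A, and three standard facts.

- **(P1)** Convex cell complexes with isomorphic face posets are cellwise homeomorphic. A homogeneous PL homeomorphism of infinite cones that matches finitely many polyhedral subcones yields a homeomorphism of bases matching the corresponding subpolyhedra.
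- **(P2)** Every subdivision of $K$ is refined by an iterated derived subdivision of $K$, with derived vertices not necessarily at barycentres [Ze, Lemma 4].
- **(P3)** For categories $\mathcal D\subset\mathcal C$, every map $(D^m,S^{m-1})\to(B\mathcal C,B\mathcal D)$ is homotopic, as a map of pairs, to one given by a functor on the face poset of a triangulation. The same holds for maps $S^m\to B\mathcal C$. This is simplicial approximation followed by the last-vertex map.

Several ideas come from earlier work.

- Posets as cone complexes, and their subdivision maps, are studied by McCrory [Mc] and Melikhov [Me]. Lemma 1 is essentially theirs.
- Transversely cellular maps are due to Cohen [Co] and Akin [Ak].
- The decomposition of a simplicial map into fibres is Hatcher's [Ha]. For sphere bundles, Lemma 7(a) appears in [M2].
- Elementary welds appear in [So], and cell splittings in [Ki].
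- The phenomenon behind Theorem C is Browder's distinction between open and closed disc bundles [Br].

## 2. Cone structures

A point $t$ of a simplicial complex has barycentric coordinates $t_v$. Let $\operatorname{supp}t$ be its support, and let $\arg t$ be the set of vertices at which $t_v$ is largest. For $t\in|P|$, using the coordinates of $NP$, put
$$\operatorname{car}t=\max\operatorname{supp}t,\qquad \operatorname{car}^*t=\min\operatorname{supp}t.$$

A *cone pair* is a pair homeomorphic to $(w*Y,Y)$, where $w$ is a point and $Y$ may be empty. A **cone structure** on $X$ is a function $\kappa:X\to P$ such that, for every $p$,
$$\big(\kappa^{-1}(P_{\le p}),\ \kappa^{-1}(P_{<p})\big)$$
is a cone pair of subpolyhedra. We call this pair the *cell* at $p$.

Examples are $\operatorname{car}:|P|\to P$ and $\operatorname{car}^*:|P|\to P^*$. For a simplicial complex, $\operatorname{supp}:|K|\to K$ is a cone structure, and so is the dual decomposition $\arg:|K|\to K^*$.

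**Lemma 1.**

(a) *Two cone structures with the same poset are carried to one another by a homeomorphism.*

(b) *Let $\kappa:X\to P$ be a cone structure. A function $f:P\to Q$ is an assembly if and only if $f\kappa$ is a cone structure.*

(c) *Assemblies compose. If $g$ and $fg$ are assemblies, so is $f$.*

*Proof.* For (a), extend over the cells by coning, in the order of a linear extension of $P$.

A witness is a homeomorphism $h$ with $\operatorname{car}\circ h=f\circ\operatorname{car}$, so (b) follows from (a). If $f\kappa$ is a cone structure, then $f$ automatically preserves order, because $\kappa^{-1}(p)$ is dense in $\kappa^{-1}(P_{\le p})$. Part (c) follows from (b). ∎

**Lemma 2.** *Let $K_0,L$ be subcomplexes of $K$, and let $\gamma\in K_0\cap L$. Suppose that near an interior point of $\gamma$, the pair $(|K|,|L|)$ is homeomorphic to $(|K_0|,|K_0\cap L|)\times[0,1]$ by a map that is $x\mapsto(x,0)$ on $|K_0|$. Let $\Lambda,\Lambda_0,\Lambda_1$ be the links of $\gamma$ in $K,K_0,L$. Then*
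$$(\Lambda;\Lambda_0,\Lambda_1)\cong\big(w*\Lambda_0;\ \Lambda_0,\ w*(\Lambda_0\cap\Lambda_1)\big).$$

*Proof.* Triangulate the homeomorphism, and choose a simplex of this triangulation lying in $\gamma$ and of the same dimension. Along it, the homeomorphism induces a homogeneous PL homeomorphism of normal cones. These are the cone on $\Lambda$ and the product of the cone on $\Lambda_0$ with a ray. Apply (P1). ∎

The next lemma is a simultaneous form of the uniqueness of regular neighbourhoods. For $y\in\mathbb R^n$, let $\operatorname{sg}y$ be the vector of signs of the numbers
$$d_a=y_a-\max(0,y_{a+1},\dots,y_n).$$
Given a labelling $\ell$ of the vertices of $K$ by $1,\dots,n$, put
$$\operatorname{lev}t=\max\ell(\operatorname{supp}t),\qquad M_a(t)=\max_{\ell(v)=a}t_v,\qquad \operatorname{sg}t=\operatorname{sg}M(t).$$
An empty maximum is $0$. Note that $\operatorname{sg}t$ determines $\ell(\arg t)$, which consists of the position of the first $+$ and the positions of the zeros before it.

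**Lemma 3.** *Let $h:|K|\to|K'|$ be a homeomorphism of labelled complexes that preserves $\operatorname{lev}$. Then there is a homeomorphism $h'$ that preserves $\operatorname{sg}$, with $h'(A)=h(A)$ whenever $A$ and $h(A)$ are subcomplexes.*

*Proof.* Pass to a common subdivision and label its vertices by their levels. This reduces us to the case where $K'$ subdivides $K$ and $h$ is the identity. By (P1) we may work in the infinite cone on $|K|$. We make two observations.

First, for any weights $w_a>0$, we may replace $M_a$ by $w_a\sum_{\ell(v)=a}t_v$. To see this, consider the orthant of coordinates labelled $a$. Send each indicator vector $1_S$ to $1_S/(w_a|S|)$, and extend linearly over the cones spanned by chains of subsets. This homeomorphism preserves supports and converts the maximum into the weighted sum. Take the product over $a$.

Second, the map $y\mapsto d$ has inverse $y_a=d_a+\sum_{b>a}\max(d_b,0)$, which is linear on orthants. So the level sets of $\operatorname{sg}$ are the relatively open cones of a fan. Consequently, a map $y$ that is linear on the cone over each simplex of $K'$ cuts these cones into a fan. The face poset of that fan depends only on which pairs (open simplex, value of $\operatorname{sg}y$) occur.

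Let $t_u$ and $s_v$ be the coordinates of $K$ and $K'$. It now suffices to show that the same pairs occur for
$$y_a=\varepsilon^{-a}\sum_{\ell(u)=a}t_u\qquad\text{and}\qquad y'_a=\sum_{\ell'(v)=a}s_v .$$
A vertex $v$ of $K'$ with label $b$ has $y_b(v)>0$, and $y_a(v)=0$ for $a>b$. For small $\varepsilon$ it also has $y_a(v)\le y_b(v)/(2n)$ for $a<b$. Hence
$$y_a=\sum_{\ell'(v)=a}s_v\,y_a(v)+e_a,\qquad 0\le e_a\le\tfrac12\max_{b>a}y_b .$$
Here $e_a$ and the $y_b$ with $b>a$ depend only on the coordinates $s_v$ with labels greater than $a$.

Take an open simplex with label set $T$, and choose its coordinates from the largest label downwards. The sign at $a$ is:

- $0$ if $a>\max T$;
- $+$ if $a=\max T$;
- $-$ if $a<\max T$ and $a\notin T$;
- free to be chosen at each remaining $a$.

The same description holds for $y'$. The two fans are therefore isomorphic by a map preserving each simplex of $K'$. ∎

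## 3. Two canonical refinements

For an assembly $g:Y\to Q$, put
$$Z(g)=\{(q,y):g(y)\le q\}\subset Q\times Y^*.$$

**Lemma 4.** *The function $(g\circ\operatorname{car},\operatorname{car}^*):|Y|\to Z(g)$ is a cone structure. Consequently the projections $Z(g)\to Q$ and $Z(g)\to Y^*$ are assemblies. So is the induced map $Z(g)\to Z(fg)$, for any assembly $f$ with source $Q$.*

*Proof.* Fix $(q,y)$, and put $A=g^{-1}(Q_{\le q})$ and $A^0=g^{-1}(Q_{<q})$. The pair to be examined is
$$\big(|A_{\ge y}|,\ |A_{>y}|\cup|A^0_{\ge y}|\big).$$
If $y\notin A^0$, the last term is empty and this is a cone pair.

Otherwise, let $\gamma$ be a maximal chain of $Y_{\le y}$. Its links in $NA$ and $NA^0$ are $|A_{>y}|$ and $\Lambda_0=|A^0_{>y}|$. The base of a cone is collared, so $|A^0|$ is collared in $|A|$. Lemma 2 gives $(|A_{>y}|,\Lambda_0)\cong(w*\Lambda_0,\Lambda_0)$. Our pair is therefore
$$(y*w*\Lambda_0,\ w*\Lambda_0\cup y*\Lambda_0).$$
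This is a cone pair with apex the midpoint of $yw$. The consequences follow from Lemma 1(b). ∎

Let $F(P)$ be the set of pairs $(\delta,\mu)$, where $\delta$ is a nonempty chain of $P$ and $\max\delta\in\mu\subset\delta$. Order it by
$$(\delta',\mu')\le(\delta,\mu)\iff \mu'\subset\mu\ \text{ and }\ \delta\cap P_{\le\max\delta'}\subset\delta'.$$
For order-preserving $f$, put $F(f)(\delta,\mu)=(f\delta,f\mu)$. Define $\operatorname{pat}:|P|\to F(P)$ by
$$\delta(t)=\{x\in\operatorname{supp}t: t_x\ge t_y\text{ for all }y>x\},$$
$$\mu(t)=\{x\in\operatorname{supp}t: t_x>t_y\text{ for all }y>x\}.$$
Then $\operatorname{car}t=\max\delta$ and $\arg t=\{x\in\delta:x\le\min\mu\}$. These two formulas define natural maps
$$P\longleftarrow F(P)\longrightarrow (NP)^*.\tag{1}$$

For order-preserving $f:P\to Q$, put $(f_*t)_q=\max_{f(x)=q}t_x$. Considering the last place in each fibre where this maximum is attained gives
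$$\operatorname{pat}(f_*t)=F(f)(\operatorname{pat}t).\tag{2}$$
Number $Q$ by a linear extension and regard $f$ as a labelling. Then $\operatorname{sg}t$ and the pair (2) determine each other: $\mu$ is the set of positions of $+$, and $\delta\setminus\mu$ is the set of positions of zeros before the last $+$.

**Lemma 5.**

(a) *$\operatorname{pat}$ is a cone structure, so the maps (1) are assemblies. If $P$ is a ball complex, so is $F(P)$.*

(b) *If $f$ is an assembly, so are $F(f)$ and $(Nf)^*$.*

*Proof.* (a) Let $\mu=\{x_1<\dots<x_k\}$, and let $\Lambda$ be the link of $\delta$ in $N(P_{\le x_k})$. For a vertex $y$ of $\delta*\Lambda$, let $i(y)$ be the least $i$ with $y\le x_i$. By the definitions, $\operatorname{pat}t\le(\delta,\mu)$ holds exactly when $t\in|\delta*\Lambda|$ and
$$t_{x_1}\ge\dots\ge t_{x_k},\qquad t_y=t_{x_{i(y)}}\ \ (y\in\delta),\qquad t_y\le t_{x_{i(y)}}\ \ (y\in\Lambda).$$
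With $t_{x_{k+1}}=0$, put
$$s_i=t_{x_i}-\max\big(\{t_{x_{i+1}}\}\cup\{t_y:y\in\Lambda,\ i(y)=i\}\big)\ \ge 0.$$
The equality $\operatorname{pat}t=(\delta,\mu)$ holds exactly when all $s_i>0$.

The map $t\mapsto(s,t|_\Lambda)$ is a homogeneous PL homeomorphism from the cone on this set to the cone on $\Delta^{k-1}*\Lambda$. It is inverted by solving for $t_{x_k},\dots,t_{x_1}$ in turn. By (P1), the cell at $(\delta,\mu)$ is
$$(\Delta^{k-1}*\Lambda,\ \partial\Delta^{k-1}*\Lambda),$$
which is a cone pair.

If $P$ is a ball complex, then $\Lambda$ is the link of $\delta\setminus\{x_k\}$ in the sphere $N(P_{<x_k})$. It is therefore a sphere, and the cell is a ball with its boundary.

(b) Label $NP$ by $f$ and $NQ$ by the identity. A witness for $f$ preserves levels. Lemma 3 and (2) give a homeomorphism $h'$ with $\operatorname{pat}\circ h'=F(f)\circ\operatorname{pat}$. So $F(f)$ is an assembly. By (1) and Lemma 1(c), so is $(Nf)^*$. ∎

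## 4. Posets and assemblies classify bundles

For a functor $\xi:J\to\mathcal A(X)$ on a poset, let $E(\xi)$ be the poset of pairs $(j,x)$ with $x\in\xi(j)$. Here $(i,x)\le(j,y)$ means that $i\le j$ and the image of $x$ in $\xi(j)$ is at most $y$. There is a simplicial projection $|E(\xi)|\to|J|$.

**Lemma 6.** *Let $P_0\to\dots\to P_m\to Q$ be assemblies. Let $E=E(P_0\to\dots\to P_m)$, and let $k:E\to Q$ be the induced map. There is a homeomorphism $|E|\cong|Q|\times\Delta^m$ over $\Delta^m$ carrying $k\circ\operatorname{car}$ to $\operatorname{car}\circ\operatorname{pr}_1$.*

*For $m=1$ and $P_1\to Q$ the identity, it can be chosen to be any given witness over $0$ and the identity over $1$.*

*Proof.* Composing with a witness, we may assume that $P_m\to Q$ is the identity. The case $m=0$ is then trivial. By induction, we have the homeomorphism over the face $\Delta^{m-1}$ opposite the vertex $m$.

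Extend it over the subpolyhedra $|E_{\le(m,q)}|$, taking $q$ in the order of a linear extension. At the stage $q$, we have already mapped $|E_{<(m,q)}|$ onto
$$|Q_{\le q}|\times\Delta^{m-1}\ \cup\ |Q_{<q}|\times\Delta^m .$$
The product $|Q_{\le q}|\times\Delta^m$ is the cone on this set with apex $(q,m)$. Extend conically. Both projections are affine on rays, so the extension lies over $\Delta^m$. Over the vertex $m$ it is the identity. ∎

Thus each simplex of the nerve of $\mathcal A(X)$ carries a PL bundle with fibre $X$, compatibly with faces. This defines
$$\Psi:B\mathcal A(X)\to BPL(X),$$
and $\Psi\circ|\xi|$ classifies $|E(\xi)|\to|J|$.

Conversely, let $p:E\to B$ be a simplicial map that is a PL bundle with fibre $X$. For $\sigma\in B$, let $E_\sigma$ be the poset of simplices mapped onto $\sigma$. It is the face poset of the convex cell complex lying over the barycentre of $\sigma$. For a face $\tau\subset\sigma$, define $r:E_\sigma\to E_\tau$ by $r\beta=\beta\cap p^{-1}(\tau)$.

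**Lemma 7.**

(a) *The map $r:E_\sigma^*\to E_\tau^*$ is an assembly.*

(b) *Let $k$ be an order-preserving map from the complex $p^{-1}(\sigma)$ to $Q$. Suppose that some trivialization $p^{-1}(\sigma)\cong|Q|\times\sigma$ carries $k\circ\operatorname{supp}$ to $\operatorname{car}\circ\operatorname{pr}_1$. Then each restriction $k_\tau:E_\tau\to Q$ is an assembly, and so is*
$$Z(k_\sigma)\to Z(k_\tau),\qquad(q,\beta)\mapsto(q,r\beta).$$

*Proof.* Restricting the trivialization to the barycentre of $\tau$ shows that $k_\tau$ is an assembly. For the other claims we may assume, by composition, that $\tau$ is a facet of $\sigma$.

Let $L\subset K$ be subcomplexes of $p^{-1}(\sigma)$ that form a trivial bundle of pairs over $\sigma$. For $\gamma\in K_\tau$, put
$$U=\{\beta\in K_\sigma:r\beta\supseteq\gamma\},\qquad V=\{\beta\in K_\tau:\beta\supseteq\gamma\}.$$
Let $U^0\subset U$ and $V^0\subset V$ be defined by strict inclusion. We claim that
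$$(|U|;\,|U^0|,\,|U\cap L|)\cong(|V|;\,|V^0|,\,|V\cap L|).\tag{3}$$

If $\gamma\notin L$, the third terms are empty, and (3) follows from the case $L=K$. So assume $\gamma\in L$. By triviality, Lemma 2 applies with $K_0=K\cap p^{-1}(\tau)$.

Label the vertices of $\Lambda=\operatorname{lk}(\gamma,K)$ by $1$ if they lie over $\tau$, and by $2$ otherwise. Removing $\gamma$ identifies $U$ with the simplices of $\Lambda$ having a vertex labelled $2$. It identifies $U^0$ with those having both labels. Hence, inside $|\Lambda|$,
$$|U|=\{M_1\le M_2\},\qquad|U^0|=\{M_1=M_2\},\qquad|U\cap L|=|U|\cap|\Lambda_1|.$$
By Lemmas 2 and 3, we may compute this triple in $w*\Lambda_0$, with only $w$ labelled $2$. There the simplices containing $w$ form a poset isomorphic to $V$, and we obtain the right side of (3).

For (a), take $K=L=p^{-1}(\sigma)$. The pair cut out at $\gamma$ by $r\circ\operatorname{car}^*:|E_\sigma|\to E_\tau^*$ is $(|U|,|U^0|)$. By (3) it is a cone pair, so Lemma 1(b) applies.

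For (b), take $K=k^{-1}(Q_{\le q})$ and $L=k^{-1}(Q_{<q})$. The pair cut out at $(q,\gamma)$ by
$$(k\circ\operatorname{car},\,r\circ\operatorname{car}^*):|E_\sigma|\to Z(k_\tau)$$
is $(|U|,|U^0|\cup|U\cap L|)$. By (3) it is homeomorphic to $(|V|,|V^0|\cup|V\cap L|)$, which is a cone pair by Lemma 4 for $k_\tau$. Now apply Lemma 1(b) to the cone structure of Lemma 4 for $k_\sigma$. ∎

A triangulated bundle therefore gives a functor
$$\Phi_p:B^*\to\mathcal A(X),\qquad\sigma\mapsto E_\sigma^*.$$

**Proposition 8.** *For every compact polyhedron $X$, the map $\Psi$ is a homotopy equivalence.*

*Proof.* **Connectedness and surjectivity on $\pi_1$.** Let $h:|P|\to|P'|$ be a homeomorphism. A common subdivision $T$ of $NP$ and $h^{-1}(NP')$ gives assemblies $P\leftarrow T\to P'$ with witnesses the identity and $h$. So $B\mathcal A(X)$ is connected. When $P'=P$, Lemma 6 shows that this loop has monodromy $h$. Hence $\Psi$ is onto on $\pi_1$.

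**Surjectivity on $\pi_m$.** Triangulate a bundle over $S^m$ as $p:E\to B$. Then $E(\Phi_p)=E^*$. Place the derived vertex of each simplex $\beta$ over the barycentre of $p\beta$. This identifies $|E^*|\to|B^*|$ with $p$. So every free homotopy class is in the image of $\Psi$. Since $\Psi$ is onto on $\pi_1$, so is every based class.

**Injectivity.** Let $|J|=S^m$, and let $\xi:J\to\mathcal A(X)$ have trivial bundle. By (P3), it suffices to show that $|\xi|$ is null-homotopic.

Extend the bundle over a ball and triangulate the extension as $p:E\to B$. Arrange that over the boundary $B_0$, this triangulation subdivides $NE(\xi)\to NJ$. Then $\Phi_p$ is null-homotopic on $B_0^*$, since it extends over $B^*$.

Let $c:B_0\to J$ be the carrier assembly, and put
$$I=Z(c)=\{(j,\sigma):c(\sigma)\le j\}.$$
The projection $\operatorname{pr}_1:I\to J$ is an assembly by Lemma 4. The preimage of each $J_{\le j}$ is therefore a cone, so $\operatorname{pr}_1$ is a homotopy equivalence by Quillen's Theorem A.

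For $(j,\sigma)\in I$, the simplex $\sigma$ lies in a simplex of $NJ$ whose vertices are at most $j$. For a simplex $\beta$ of $p^{-1}(\sigma)$, let $(i,x)\in E(\xi)$ be the value of $\operatorname{car}$ on its interior. Let $k^j(\beta)$ be the image of $x$ in $\xi(j)$. By Lemma 6, $k^j$ satisfies the hypothesis of Lemma 7(b). Define
$$\zeta(j,\sigma)=Z(k^j_\sigma)\subset\xi(j)\times E_\sigma^*.$$
For $j\le j'$ and $\tau\subset\sigma$, the product of the transition maps of $\xi$ and $\Phi_p$ restricts to
$$\zeta(j,\sigma)\to\zeta(j,\tau)\to\zeta(j',\tau).$$
These are assemblies by Lemmas 7(b) and 4. So $\zeta$ is a functor $I\to\mathcal A(X)$. By Lemma 4, the two projections are natural transformations in $\mathcal A(X)$:
$$\xi\circ\operatorname{pr}_1\longleftarrow\zeta\longrightarrow\Phi_p\circ\operatorname{pr}_2 .$$
Hence $\xi\circ\operatorname{pr}_1$ is null-homotopic, and so is $\xi$. ∎

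## 5. A cofinality lemma

**Lemma 9.** *Let $\mathcal D$ be a subcategory of an essentially small category $\mathcal C$. Assume the following.*

- **(C1)** *For every object $S$ and every finite, possibly empty, family of morphisms $f_a:S\to L_a$ with $L_a\in\mathcal D$, there is $g:R\to S$ such that $R$ and all $f_ag$ lie in $\mathcal D$.*
- **(C2)** *For every $g:R\to S$ there are an endofunctor $G$ of $\mathcal C$, a natural transformation $\epsilon:G\to\mathrm{id}$, and a morphism $u:GS\to R$ with $gu=\epsilon_S$.*

*Then $B\mathcal D\to B\mathcal C$ is a homotopy equivalence.*

*Proof.* Let $J_0\subset J$ be finite posets, and let $\xi^0:J\to\mathcal C$ send $J_0$ into $\mathcal D$. We construct $\xi:J\to\mathcal D$ and a natural transformation $\xi\to\xi^0$ whose components on $J_0$ lie in $\mathcal D$. By (P3), this proves the lemma.

Start with $\xi=\xi^0$. Treat the elements of $J$ one at a time, larger elements first.

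At $j$, apply (C1) to the maps $\xi(j)\to\xi(k)$ for $k>j$, together with $\xi(j)\to\xi^0(j)$ if $j\in J_0$. This gives $g:R\to\xi(j)$. Take $G,\epsilon,u$ from (C2), and set
$$\xi'(i)=\begin{cases}G\xi(i)&i<j,\\ R&i=j,\\ \xi(i)&\text{otherwise.}\end{cases}$$
Let $\eta_i:\xi'(i)\to\xi(i)$ be $\epsilon$, $g$ or the identity, respectively. For $i<k$, set
$$\xi'(i\le k)=\begin{cases}G\xi(i\le k)&k<j,\\ u\circ G\xi(i\le j)&k=j,\\ \xi(i\le k)\circ\eta_i&k\not\le j.\end{cases}$$
Naturality of $\epsilon$ and the equation $gu=\epsilon_{\xi(j)}$ show that $\xi'$ is a functor and that $\eta$ is natural. Replace $\xi$ by $\xi'$.

The object at $j$ and all arrows leaving it now lie in $\mathcal D$. Elements treated earlier are not below $j$, so they and their outgoing arrows are unchanged. After the last step, $\xi$ has the required properties. ∎

## 6. Welds: proof of Theorem A

Call a simplicial map $f:K\to L$ *transversely cellular* if $f:K^*\to L^*$ is an assembly. Let $\mathcal C(X)$ be the category of ordered complexes homeomorphic to $X$ and monotone transversely cellular maps.

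For a subdivision $K'$ of an ordered complex $K$, let $\max:K'\to K$ be the simplicial map $v\mapsto\max\operatorname{supp}_Kv$. Define $\min$ in the same way.

**Lemma 10.** *The maps $\max$ and $\min$ are transversely cellular. They are welds if $K'$ is a stellar subdivision. Every weld is transversely cellular.*

*Proof.* By reversing the order, it suffices to treat $\ell=\max$. Extend the order on $K$ to a total order. Label $K$ by its own vertices and $K'$ by $\ell$. The identity preserves levels, so Lemma 3 gives a homeomorphism $h'$ with $\arg_K(h't)=\ell(\arg_{K'}t)$. By Lemma 1(b), $\ell$ is transversely cellular.

Suppose we star $K'$ at an interior point $x$ of a simplex $\tau$. The support of $x$ in $K$ is the union of the supports of the vertices of $\tau$. So $\max(x)=\max(v)$ for some vertex $v$ of $\tau$. The new map $\max$ is the old one preceded by the elementary weld $x\mapsto v$. The second claim follows by induction.

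Finally, an elementary weld $x\mapsto v$ is the map $\max$ for a total order with $v$ last. ∎

Thus $\mathcal W(X)\subset\mathcal C(X)$.

Write $\mathrm{sd}\,K=NK$ and $\mathrm{sd}^*K=N(K^*)$. These are the barycentric subdivision with its two opposite orders. By Lemma 5(b), $N$ is a functor $\mathcal A(X)\to\mathcal C(X)$. Hence $\mathrm{sd}^*$ is an endofunctor of $\mathcal C(X)$. So is $\mathrm{sd}$, because transverse cellularity does not depend on the order. The maps $\max:\mathrm{sd}\,K\to K$ and $\min:\mathrm{sd}^*K\to K$ are monotone and natural.

The transformation $\min$ and the zigzag (1) show that $K\mapsto K^*$ and $N$ are inverse homotopy equivalences between $B\mathcal C(X)$ and $B\mathcal A(X)$. By Proposition 8, it remains to verify (C1) and (C2) for $\mathcal W(X)\subset\mathcal C(X)$.

Let $f:K\to L$ be a morphism of $\mathcal C(X)$, with witness $h:|\mathrm{sd}^*K|\to|\mathrm{sd}^*L|$. Let $T$ be a subdivision of $\mathrm{sd}^*K$ that $h$ maps isomorphically onto a subdivision of $\mathrm{sd}^*L$. We have maps
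$$\lambda_K:T\xrightarrow{\max}\mathrm{sd}^*K\xrightarrow{\min}K,\qquad \lambda_L:T\cong hT\xrightarrow{\max}\mathrm{sd}^*L\xrightarrow{\min}L.$$
For a vertex $t$ of $T$, monotonicity of $f$ gives
$$f\lambda_K(t)=f(\min\operatorname{car}t)=\min f(\operatorname{car}t)=\min\operatorname{car}(ht)=\lambda_L(t).\tag{4}$$

**(C1).** By (AP), choose $T$ stellar on both sides. Barycentric subdivision is stellar, so $\lambda_K$ and $\lambda_L$ are welds by Lemma 10. Extend the order on $K$ to a total order, and totally order the vertices of $T$ so that $\lambda_K$ is monotone. By (4), both $\lambda_K$ and $f\lambda_K$ lie in $\mathcal W(X)$.

For finitely many $f_a$, repeat this for one map at a time. Earlier conclusions persist because monotone welds compose.

**(C2).** By (P2), choose $T$ so that $hT$ is an iterated derived subdivision of $\mathrm{sd}^*L$. Subdivide once more barycentrically, and order the result by inclusion. Then $T\cong GL$, where $G=\mathrm{sd}^m\,\mathrm{sd}^*$ for some $m\ge1$.

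Let $\epsilon:G\to\mathrm{id}$ be the composite of the natural maps $\max$ and $\min$. A composite of the maps $\max$ of successive derived subdivisions is the map $\max$ of the total subdivision. So $\epsilon_L=\lambda_L$.

Supports in $\mathrm{sd}^*K$ increase along the order of $T$, so $\lambda_K$ is monotone. By Lemma 10 it is a morphism of $\mathcal C(X)$, and (4) reads $f\lambda_K=\epsilon_L$.

Lemma 9 completes the proof of Theorem A. ∎

## 7. Stellar assemblies: proof of Theorem B

Let $e$ be a cell of a ball complex $S$, with $\dim e\ge1$. Suppose that $\partial e=H_-\cup H_+$, where $H_\pm$ are subcomplexes that are balls meeting in their common boundary $H_0$. To **split** $e$ is to replace it by three cells $e_-,e_0,e_+$ with
$$\partial e_0=H_0,\qquad\partial e_\pm=H_\pm\cup e_0 .$$
This gives an assembly $S'\to S$ of ball complexes.

**Lemma 11.** *The assembly $F(S)\to S$ factors in $\mathfrak R(X)$ through every splitting $S'\to S$.*

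*Proof.* Label the vertices of $N(S_{\le e})$ as follows: cells of $H_0$ get $1$, the other cells of $H_-$ get $2$, and all remaining cells get $3$. This labelling preserves order. By coning,
$$(e;H_-,H_+)\cong([u,v]*H_0;\ u*H_0,\ v*H_0).$$
This homeomorphism preserves levels if, on the right, $H_0,u,v$ are labelled $1,2,3$.

On the right, the sign of $M_2-M_3$ divides the open ball into the three open cells of a splitting. By Lemma 3, it does so on the left as well. Together with the other cells of $S$, this gives a cone structure $|S|\to S'$.

By (2), this cone structure is a function of $\operatorname{pat}$. Lemma 1(b) gives the required assembly $F(S)\to S'$. ∎

**Lemma 12.** *Given a ball complex and finitely many subpolyhedra of it, a sequence of splittings makes them all subcomplexes.*

*Proof.* Use induction on the dimension $n$; the case $n=0$ is trivial. Identify each $n$-cell with a simplex. In it, choose a finite hyperplane arrangement such that the traces of the given subpolyhedra are unions of faces of the arrangement.

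Cut along these hyperplanes in turn. To cut a convex $n$-cell $C$ along a hyperplane $H$, first apply induction to the $(n-1)$-skeleton. This makes the two halves of $\partial C$ subcomplexes. Then split $C$ along $C\cap H$.

At the end, each open $n$-cell is contained in or disjoint from each given subpolyhedron. Apply induction once more to the $(n-1)$-skeleton. ∎

We now verify the hypotheses of Lemma 9 for $\mathcal D\subset\mathfrak R(X)$.

**(C2).** Realize $g:R\to S$ geometrically by a witness, and apply Lemma 12 to the closed cells of $R$. This gives a composite of splittings $S_m\to\dots\to S_0=S$ that factors through $g$.

By Lemma 5, $F$ is an endofunctor of $\mathfrak R(X)$. Given an assembly $F^i(S)\to S_i$ over $S$, Lemma 11 yields
$$F^{i+1}(S)\to F(S_i)\to S_{i+1},$$
which lies over $S$ by naturality. So $G=F^m$ satisfies (C2).

**(C1).** Let $f:K\to L$ be an assembly of simplicial complexes. Applying (AP) to a witness gives a stellar assembly $s:K'\to K$ such that $fs$ is also a stellar assembly.

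Now let $f_a:S\to L_a$ be given, and fix an object $L_0\in\mathcal D$. Taking a common subdivision, choose a simplicial complex $K$ with assemblies to $S$ and to $L_0$. Apply the preceding observation successively to the maps from $K$ to $L_0$ and to each $L_a$. We obtain $R\to K$ for which all these composites are stellar assemblies. By hypothesis, they and $R$ lie in $\mathcal D$.

Hence $B\mathcal D\simeq B\mathfrak R(X)$.

**Manifolds.** Let $X=M$ be a PL manifold. For $P\in\mathcal A(M)$, let $D(P)$ be the classical dual ball complex of the triangulation $NP$. Its open cells are the nonempty intersections of the fibres of $\arg$ with the interior and with the boundary of $M$.

Homeomorphisms preserve the boundary. So Lemma 5(b) makes $D$ a functor $\mathcal A(M)\to\mathfrak R(M)$, with a natural assembly $D(P)\to(NP)^*$. By (1), $D$ is homotopic to the identity on $\mathcal A(M)$.

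If $P$ is a ball complex, then $\partial M$ is a union of its cells. So $\operatorname{pat}$ determines the cell of $D(P)$, and there are natural assemblies $P\leftarrow F(P)\to D(P)$ in $\mathfrak R(M)$.

Thus $D$ is a homotopy inverse to the inclusion $\mathfrak R(M)\subset\mathcal A(M)$. Proposition 8 gives $B\mathfrak R(M)\simeq BPL(M)$. ∎

## 8. A singular fibre: proof of Theorem C

The local PL type of a ball complex is constant along each open cell. So in any ball complex on $X_n$, the attaching point $o$ is a vertex, and the sphere and the interval are subcomplexes.

Ball complexes on an interval with a distinguished end form a category with a terminal object. Hence $B\mathfrak R(X_n)\simeq B\mathfrak R_o$, where $\mathfrak R_o$ is the category of ball complexes on $S^n$ with a marked vertex $o$.

For $L\in\mathfrak R(S^{n-1})$, let $C(L)\in\mathfrak R_o$ be the cone $o*L$ together with one more $n$-cell. Coning witnesses shows that $C$ is a functor. For $P\in\mathfrak R_o$, put $\operatorname{Lk}P=P_{>o}$. This is a ball complex on $S^{n-1}$, because links in PL spheres are spheres.

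In $|P|$, the set $\{t:o\in\arg t\}$ is the cone from $o$ on
$$\Sigma=\{t:t_o=\max_{x\ne o}t_x\}.$$
Forgetting $t_o$ and applying (P1) shows that $\operatorname{car}:\Sigma\to\operatorname{Lk}P$ is a cone structure. The closed complement of the cone is a ball by Newman's theorem [RS, Corollary 3.13]. We obtain a cone structure $|P|\to C(\operatorname{Lk}P)$ that depends only on $\operatorname{car}$ and $\arg$. It gives an assembly $F(P)\to C(\operatorname{Lk}P)$.

For a morphism $f$ of $\mathfrak R_o$ we have $f^{-1}(o)=\{o\}$. So the homeomorphism $h'$ of Lemma 5(b) matches the sets $\Sigma$, and its restriction shows that $\operatorname{Lk}f$ is an assembly. The assemblies
$$P\leftarrow F(P)\to C(\operatorname{Lk}P)$$
are natural, and $\operatorname{Lk}\circ\, C\cong\mathrm{id}$. With Theorem B, this gives
$$B\mathfrak T(X_n)\simeq B\mathfrak R(X_n)\simeq B\mathfrak R(S^{n-1})\simeq BPL(S^{n-1}).$$

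On the other hand, the Alexander trick on the interval gives $PL(X_n)\simeq PL(S^n,o)$. By Kuiper–Lashof [KL], this is equivalent to the structure group $PL_n$ of PL microbundles. Isotopy extension gives a fibration sequence
$$PL_n\to PL(S^n)\to S^n .$$

Suppose that $BPL(X_n)\simeq BPL(S^{n-1})$ for all $n\ge2$. Then $PL_n\simeq PL(S^{n-1})$ for all $n\ge2$. Pass to identity components, denoted $SPL$, and use homology with coefficients in $\mathbb F_2$.

The group $SPL_1$ is contractible. By induction and the Serre spectral sequence, the Poincaré series of $SPL_n$ is bounded coefficientwise by
$$\prod_{i=1}^{n-1}(1+z^i),$$
which is the Poincaré series of $SO(n)$. Passing to the stable groups gives $\dim H_k(SPL)\le\dim H_k(SO)$ for every $k$.

The ring $H^*(SO)$ is generated by the suspensions of the Stiefel–Whitney classes, and these classes are defined for PL microbundles. So $H^*(SPL)\to H^*(SO)$ is onto. By the dimension bound, it is an isomorphism.

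But $PL/O$ is $6$-connected with $\pi_7(PL/O)=\mathbb Z/28$, by smoothing theory and the Kervaire–Milnor computation (see [MM]). The relative Hurewicz theorem then gives $H_7(SPL,SO;\mathbb F_2)\ne0$, a contradiction. ∎
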